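# Horseshoes and Strange Attractors in the Lazer–McKenna Suspension Bridge Model with Sinusoidal Forcing

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Lazer–McKenna suspension bridge equation is chaotic under purely sinusoidal forcing. The result holds for every pair of stiffnesses, every forcing frequency incommensurable with the natural frequency, and almost every amplitude for which the linear response keeps the cables taut. In particular, the forcing can be arbitrarily small. For all sufficiently small damping the Poincaré map has a Smale horseshoe. For a set of dampings of positive measure, accumulating at zero, it has a strange attractor with a positive Lyapunov exponent. For other dampings it has infinitely many stable periodic oscillations. The proof is analytic: near suitable resonances, many brief slackenings add up to a pendulum governed by the Hurwitz zeta function, and its separatrices split by a power law.

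## 1. Introduction

The oscillations of the Tacoma Narrows Bridge [1] made suspension bridges a standard problem in nonlinear vibrations. Lazer and McKenna [2] studied the consequences of one simple nonlinearity: a cable resists extension but not compression. Their one-mode model is a forced oscillator with two stiffnesses. It is known to have large periodic oscillations [3] and subharmonics [4].

Evidence of chaos in this model has been numerical [5, 6, 7]. Varanis et al. [7] compute Lyapunov exponents and Poincaré maps for one bridge, with forcing amplitudes between 6 and 16. They report chaos in several windows above 15.44 and periodic motion elsewhere.

The rigorous results known to us treat different situations. The closest is that of Pascoletti and Zanolin [8], who obtain topological horseshoes for $x''+kx^+=p(t)$ when $p$ is close to a step function with suitably chosen steps. Linked twist maps are applied to another bridge model in [9]. The Melnikov arguments of [10, 11] need a saddle in the unforced equation, and the bridge has none. Chaos in impact oscillators persists for sufficiently stiff springs [12], but this does not cover a given stiffness ratio. None of these results gives a strange attractor for the bridge equation.

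The goal of this paper is to prove chaos for the equation of [7] itself, with any stiffness ratio, including the attracting kind of chaos that a Lyapunov exponent measures. We use the discontinuity map of Nordmark [13], whose exponent $3/2$ for continuous forces is known [14]. Return maps near a grazing torus were studied for hard impacts in [15]. The appearance of zeta functions in Riemann sums with a branch point goes back to Navot [16]. The new step is to use such sums twice, first to find the dynamics of a resonance and then to measure its splitting.

Section 2 presents the model and the tools. Section 3 states the theorem and proves it in three stages. Section 4 discusses its scope.

## 2. Mathematical Background

### 2.1. Lazer–McKenna suspension bridge model

The downward displacement $y$ of the deck satisfies

$$y''+\delta y'+ay^+-by^-=g+\lambda\sin(\mu t),\tag{1}$$

where $y^\pm=\max(\pm y,0)$, $a>b\ge0$ and $g,\mu>0$. The cables are slack when $y<0$. We assume

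$$0<\lambda<\lambda_0:=g|a-\mu^2|/a .$$

Take $\sqrt a\,t$ as the new time, and put $\nu=\mu/\sqrt a$, $\gamma=\delta/(2\sqrt a)$, $\kappa=1-b/a$ and $A_0=\lambda/\lambda_0$. After a shift of time, the linear response is $(g/a)w$, where

$$w=1-A\cos\nu t,\qquad A=A_0\big(1+\delta^2\mu^2/(a-\mu^2)^2\big)^{-1/2}.$$

Since $w>0$, this response solves Eq.(1), and it is asymptotically stable for $\delta>0$. The substitution $y=(g/a)(w-x)$ gives

$$\ddot x+2\gamma\dot x+x=\kappa(x-w)^+ .$$

Let $T=2\pi/\nu$, $\omega=\sqrt{1-\gamma^2}$ and $\Omega=-\gamma+i\omega$. Writing $x=\operatorname{Re}(Ze^{\Omega t})$ and $\dot x=\operatorname{Re}(\Omega Ze^{\Omega t})$, we obtain

$$\dot Z=-\frac{i\kappa}{\omega}e^{-\Omega t}(x-w)^+ .\tag{2}$$

Define the *slackening map* $K:Z(-T/2)\mapsto Z(T/2)$. The Poincaré map of Eq.(1) is affinely conjugate to $P=e^{\Omega T}K$. The field in Eq.(2) has zero divergence, so $P$ multiplies area by $e^{-2\gamma T}$.

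If $\gamma=0$ and $\vartheta$ is a primitive of the area form, then $P^*\vartheta-\vartheta=dU$ for some function $U$. Let an arc $\mathbf c$ join two points of one orbit of period $N$. The sum of $U$ over that orbit does not depend on the starting point. This gives the *zero flux identity*

$$\int_{P^N\mathbf c}\vartheta=\int_{\mathbf c}\vartheta .\tag{3}$$

### 2.2. The slackening map

Put

$$R=1-A_0,\quad \alpha=R+A_0\nu^2,\quad B=\frac{RA_0\nu^2}{\alpha},\quad c_0=\frac{4\kappa}{3}\sqrt{\frac2\alpha},\quad \eta_0=\frac{c_0B^{3/2}}{4\pi^2R}.$$

Slackening begins at $|Z|=R$. For small $\varepsilon>0$, set $\ell=2\pi\varepsilon$ and introduce coordinates $z=(v,\rho)$, with $\rho$ bounded, by

$$Z=(1-A)\exp\big(B\varepsilon^2\rho/R-i\varepsilon v\big).$$

The area form is a constant multiple of $e^{2B\varepsilon^2\rho/R}dv\,d\rho$. Multiplication by $e^{\Omega T}$ becomes translation by

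$$\big(-\omega T/\varepsilon,\ -\gamma TR/(B\varepsilon^2)\big).\tag{4}$$

We write $u_+=\max(u,0)$.

**Lemma 1.** *Let $\gamma=O(\ell^2)$. Outside a bounded interval of $v$, taken modulo $2\pi/\varepsilon$, the map $K$ is the identity. On that interval,*

$$K(z)=z+\eta_0\ell^2\,u_+^{3/2}\,k(z,\sqrt{u_+}),\qquad u=\rho-\tfrac12v^2+O(\ell),\qquad k=(1,v)+O(\ell).$$

*The functions $u$ and $k$ are analytic in their arguments and in $(\ell,A_0,\gamma/\ell^2)$, including at $\ell=0$. The inverse $K^{-1}$ has the same form with $-\eta_0$ in place of $\eta_0$.*

*Proof.* Let $\phi=-\varepsilon v$. Slackening can occur only for $t$ and $\phi$ near zero. There $x-w$ is strictly concave, so there is at most one slack interval. For the free solution, obtained by keeping $Z$ constant,

$$x-w=B\varepsilon^2\rho-\tfrac12R(t+\phi)^2-\tfrac12A_0\nu^2t^2+\text{higher order terms}.$$

Its maximum is analytic and equals $B\varepsilon^2u$, with $u$ as stated. It is attained at $t_*=-R\phi/\alpha+O(\varepsilon^2)$. If $u\le0$, then $K(Z)=Z$.

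Otherwise write the maximum as $r^2$, put $t=t_*+r\xi$, and treat $r=O(\varepsilon)$ as an independent variable. The free value of $(x-w)/r^2$ is an analytic function $f_0=1-\alpha\xi^2/2+O(\varepsilon)$. During the slack interval the true solution exceeds the free one by $r^4f_1$, where

$$f_1''+2\gamma rf_1'+(1-\kappa)r^2f_1=\kappa f_0,$$

with zero data at the first zero of $f_0$. Thus $f_1$ is analytic. So are the ends of the slack interval, which are simple zeros $\xi=\pm\sqrt{2/\alpha}+O(\varepsilon)$. By Eq.(2),

$$\frac{K(Z)-Z}{Z}=-\frac{i\kappa r^3}{\omega|Z|}\int e^{\gamma t-i(\omega t+\phi)}(f_0+r^2f_1)\,d\xi,\qquad \omega t+\phi=\frac{B\phi}{R}+r\xi+O(\varepsilon^2).$$

The imaginary part is $-(c_0/R)r^3(1+O(\varepsilon))$. The real part is $-(c_0B/R^2)r^3(\phi+O(\varepsilon^2))$, because the odd term $r\xi$ cancels to leading order. Passing to $(v,\rho)$ gives the formula. Integrating backward gives $K^{-1}$. ∎

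### 2.3. Sums of small kicks

Let $\zeta$ be the Hurwitz zeta function. Let $\Psi$ be the function of period one that equals $\zeta(-3/2,x)$ on $(0,1]$. Given phases $\theta_-$ and $\theta_+$, define

$$F(\theta)=\Psi(\theta_+-\theta)-\Psi(\theta-\theta_-),\qquad \beta=\theta_+-\theta_- .\tag{5}$$

The *singular points* $\theta_\pm+\mathbb Z$ divide the line into arcs.

**Lemma 2.** *The function $F$ is $C^1$, has mean zero, and is odd about the midpoint of every arc.*

*(i) It has a zero with $F'<0$. Its maximum is positive and is attained only at nonsingular points with $F''<0$.*

*(ii) There is a compact interval $J\subset(0,1)$ of positive length with the following property. If $\beta\in J$ and $\theta_c=(\theta_-+\theta_+)/2$, then $F'(\theta_c\pm\frac12)>0$ and $F>0$ on $(\theta_c-\frac12,\theta_c)$.*

*Proof.* We use the identities

$$\partial_x\zeta(s,x)=-s\zeta(s+1,x),\qquad \zeta(s,x)=x^{-s}+\zeta(s,x+1),\qquad \int_0^1\zeta(s,x)\,dx=0\quad(s<1).$$

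They show that $\Psi$ is $C^1$ with mean zero, and that $\Psi'''=-\frac38\zeta(3/2,x)<0$ on $(0,1)$. The oddness of $F$ follows directly from Eq.(5).

The function $\Psi'$ is strictly concave on $[0,1]$ and has mean zero. Its two end values therefore equal $-m_0$ for some $m_0>0$. The function $\Psi'+m_0$ has mean $m_0$ and lies above the triangle with the same base and maximum. Hence $\Psi'<m_0$. It follows that $F'=m_0-\Psi'(\beta)>0$ at the singular points, while $F'''>0$ elsewhere.

A maximum point of $F$ is therefore nonsingular. It has $F''<0$, since $F'=F''=0<F'''$ excludes an extremum. On each arc $F'$ is convex and symmetric. Its negative global minimum is thus attained at a midpoint, where $F=0$. This proves (i).

For $\beta$ close to $1$, continuity gives $F'>0$ on the short arc $[\theta_+-1,\theta_-]$, whose midpoint is $\theta_c-\frac12$. Thus $F>0$ on $(\theta_c-\frac12,\theta_-]$. On $[\theta_-,\theta_c]$ the function $F$ is concave and ends at zero, so it is positive before $\theta_c$. ∎

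A *kick of size $\eta$* is a planar map

$$z\mapsto z+\eta\big\{f(z)+u(z)_+^{3/2}\,k(z,\sqrt{u(z)_+})\big\},$$

with $f,u,k$ in a fixed bounded subset of $C^3$. We call $u$ the *depth*. For a kick without singular term we take $u=-1$.

Let $h\to0$ and $0<\eta\le h$. Consider curves $\mathbf c_n=\Phi_n\circ\mathbf c_{n-1}$ for $1\le n\le n_1=O(1/h)$, defined on a fixed compact interval of a parameter $s$. Each $\Phi_n$ is a kick of size $\eta$ followed by a translation. Let $d_n$ and $k_n$ be the values of its $u$ and $k$ at $\mathbf c_{n-1}(0)$. Let $\Pi_n$ be the derivative of $\Phi_{n_1}\circ\dots\circ\Phi_{n+1}$ at $\mathbf c_n(0)$. We make three assumptions.

- **(H1)** $\mathbf c_0'=O(h)$, $\mathbf c_0''=O(h^2)$ and $\mathbf c_0'''=o(\eta h^{3/2})$.
- **(H2)** For every $j\ge1$, at most $Cj$ indices satisfy $|d_n|\le jh$.
- **(H3)** The indices with $d_n=O(h)$ form one or two *ladders* $n(i)$, $i\in\mathbb Z$. This means that, for each fixed $i$,
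$$u_{n(i)}(\mathbf c_{n(i)-1}(s))=Vh\big(i\pm(s-s_0)+o(1)\big)\ \text{ in }C^1,\qquad \Pi_{n(i)}k_{n(i)}\to\mathbf k .$$
The number $V>0$, the sign, the bounded phase $s_0$ and the vector $\mathbf k$ depend only on the ladder.

**Lemma 3.** *There is a polynomial $\mathbf q$ of degree at most two, with $\mathbf q''=O(h^2)$, such that*

$$\mathbf c_{n_1}(s)=\mathbf q(s)+\eta h^{3/2}\Big(\sum_{\rm ladders}V^{3/2}\,\Psi\big(\pm(s-s_0)\big)\,\mathbf k+o(1)\Big)\quad\text{in }C^1 .$$

*At a fixed positive distance from the points $s_0+\mathbb Z$, we also have $\mathbf c_{n_1}'''=O(\eta h^{3/2})$.*

*Proof.* Since $\eta n_1=O(1)$, we have $\Pi_n=O(1)$ and $\mathbf c_n'=O(h)$. Fix a large integer $m$. Call the ladder indices with $|i|\le m$ *near* and all other indices *far*. A far depth changes by at most half of $|d_n|$ along the curve. By (H2),

$$\sum_{\rm far}|d_n|^{-1/2}=O(h^{-1}),\qquad \sum_{\rm far}|d_n|^{-3/2}=O(h^{-3/2}m^{-1/2}).\tag{6}$$

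Let $\mathbf q_0$ be the quadratic Taylor polynomial of $\mathbf c_0$ at $s=0$. Let $\mathbf q_n$ be that of $\Phi_n\circ\mathbf q_{n-1}$, where the singular term of $\Phi_n$ is omitted if $n$ is near. Put $\mathbf r_n=\mathbf c_n-\mathbf q_n$. All norms below are $C^1$ norms.

As long as $\mathbf r_n=o(h)$, the chain rule and Eq.(6) give $\mathbf q_n''=O(h^2)$. The derivative $D\Phi_n$ is $\frac12$-Hölder with constant $O(\eta)$, and $D^2\Phi_n=O(\eta h^{-1/2})$ for far $n$. Therefore

$$\mathbf r_n=D\Phi_n(\mathbf c_{n-1}(0))\,\mathbf r_{n-1}+\mathbf e_n+O(\eta h^{1/2}\|\mathbf r_{n-1}\|).$$

For far $n$, Taylor's formula gives $\mathbf e_n=O(\eta h^3(1+|d_n|^{-3/2}))$. For near $n$, (H3) gives

$$\mathbf e_n=\eta(Vh)^{3/2}\big((i\pm(s-s_0))_+^{3/2}k_n+o(1)\big).$$

Gronwall's inequality now yields $\mathbf r_n=O_m(\eta h^{3/2})$, which closes the induction. It also yields

$$\mathbf r_{n_1}=\sum_n\Pi_n\mathbf e_n+o(\eta h^{3/2}).$$

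By Eq.(6), the far terms contribute $\eta h^{3/2}(O(m^{-1/2})+o(1))$. For the near terms, use

$$\Psi(x)-\sum_{|i|\le m}(i+x)_+^{3/2}=\zeta(-3/2,x+m+1)\qquad(|x|<m).$$

For bounded $x$, the right side has third derivative $O(m^{-1/2})$. It is therefore a quadratic polynomial up to that error. Let $h\to0$ and then $m\to\infty$.

Away from $s_0+\mathbb Z$, the near depths are also at least a constant times $h$ in absolute value. The chain rule and Eq.(6) then give $\mathbf c_n''=O(h^2)$ and the bound on the third derivative. ∎

### 2.4. Homoclinic tangencies

We use the following known results. Let a smooth one-parameter family of surface diffeomorphisms unfold generically a quadratic homoclinic tangency of a saddle. Suppose that its multipliers satisfy $0<\Lambda_s<1<\Lambda_u$ and $\Lambda_s\Lambda_u<1$. Suppose also that $\Lambda_s^i\Lambda_u^j\ne1$ for positive integers with $i+j\le r_0$, where $r_0$ is a fixed integer needed for linearization. Then every neighborhood of the tangency parameter contains:

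- **(T1)** a set of positive measure for which there is a strange attractor carrying an ergodic Sinai–Ruelle–Bowen (SRB) measure, with a positive Lyapunov exponent and a basin of positive area [17], [18, Theorem 9];
- **(T2)** an interval with a residual subset for which there are infinitely many periodic sinks [19, Chapter 6].

The hypotheses of (T1) are collected in this form in [20, Section 3]. Both results are local. They use only the map near the saddle and a transition map along the orbit of tangency. They therefore apply to a periodic saddle of a map that is smooth near the closure of that orbit.

## 3. Results and discussions

**Theorem.** *Let $a>b\ge0$ and $g,\mu>0$, and suppose that $\mu/\sqrt a$ is irrational. There is a residual set $\mathcal L\subset(0,\lambda_0)$ of full measure such that Eq.(1) has the following properties for every $\lambda\in\mathcal L$.*

*(a) There is $\delta_0>0$ such that, for all $0\le\delta<\delta_0$, the Poincaré map has a transverse homoclinic orbit. Hence an iterate has a Smale horseshoe, and the topological entropy is positive.*

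*(b) There are positive dampings $\delta_j\to0$ at which a dissipative periodic saddle has a quadratic homoclinic tangency that unfolds generically with $\delta$.*

*(c) Every neighborhood of each $\delta_j$ contains a set of dampings of positive measure for which there is a strange attractor. It carries an SRB measure with a positive Lyapunov exponent and a basin of positive area.*

*(d) Every such neighborhood also contains an interval in which a residual set of dampings gives infinitely many asymptotically stable periodic solutions.*

All estimates below are uniform for $\lambda$ in compact subsets of $(0,\lambda_0)$. By passing to subsequences, we may assume that bounded parameters and phases modulo one converge.

### 3.1. Case 1 - Resonant periodic orbits without damping

Let $M_1/N_1<1/\nu<M_2/N_2$ be consecutive convergents with $N_1<N_2$. The errors $e_1=N_1/\nu-M_1$ and $e_2=M_2-N_2/\nu$ satisfy $e_1>e_2>0$ and $N_2e_1+N_1e_2=1$. Consequently $M=2M_1+M_2$ and $N=2N_1+N_2$ are coprime, and

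$$\frac1\nu=\frac MN+\frac{\chi}{N^2},\qquad \frac12<\chi<6 .$$

We let $N\to\infty$ through these values and take $\varepsilon=N^{-1/2}$. Then $v$ has period $N\ell$. For $\gamma=0$, the translation in Eq.(4) is $v\mapsto v-M\ell-\chi\ell/N$. We lift $P$ to the strip, and let $G=(G_1,G_2)$ be $P^N$ followed by $v\mapsto v+MN\ell$.

For $0\le n<N$, the numbers $-nM\ell$ run once through $\ell\mathbb Z$ modulo $N\ell$. By induction on $n$, an orbit therefore receives $O(1/\ell)$ kicks in $N$ steps, each of size $O(\ell^2)$. Thus, for $0\le n\le N$,

$$P^n(z)=z-(nM\ell,0)+O(\ell),\qquad DP^n=I+O(\ell),\qquad \partial_\lambda P^n=O(\ell).\tag{7}$$

The kicks and their derivatives add up to Riemann sums of step $\ell$. We have $\int(\rho-v^2/2)_+^{3/2}dv=I_0\rho^2$ for $\rho>0$, with $I_0=3\sqrt2\pi/8$. Hence

$$G_1(z)-v=\ell\big(\eta_0I_0\rho^2-\chi+o(1)\big)\quad\text{in }C^1\text{ with respect to }(z,\lambda).\tag{8}$$

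Put $\rho_*=(\chi/\eta_0I_0)^{1/2}$ and $v_*=\sqrt{2\rho_*}$. The equation $G_1=v$ defines a closed curve near $\rho=\rho_*$, which $G$ moves vertically. The curve and its image enclose the same area, so the curve contains a fixed point $z_0$ of $G$.

Label the lifted orbit of $z_0$ so that $z_i=z_0+(i\ell,0)+O(\ell)$ and $Pz_i=z_{i-M}$. Any gap $z_{i+1}-z_i$ is carried to any other by an iterate in Eq.(7). So all gaps agree up to relative error $O(\ell)$. Since $N$ consecutive gaps sum to $(N\ell,0)$,

$$z_{i+1}-z_i=(\ell,0)+O(\ell^2).\tag{9}$$

Join these points by a polygon, parametrized by a real index. It crosses $u=0$ near $v=-v_*$ and $v=v_*$, at indices $\theta_-$ and $\theta_+$. At a bounded distance from these indices we have, respectively,

$$u(z_i)=v_*\ell\,(i-\theta_-+o(1)),\qquad u(z_i)=v_*\ell\,(\theta_+-i+o(1)).\tag{10}$$

Call $\lambda$ *good for $N$* if some such orbit has $\beta=\theta_+-\theta_-\in J$ modulo one.

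**Proposition 1.** *There is a residual set $\mathcal L\subset(0,\lambda_0)$ of full measure whose elements are good for infinitely many $N$.*

*Proof.* Compare any two such orbits, for amplitudes $\lambda$ and $\lambda'=\lambda+\ell s$ with $s$ bounded. Choose their base points so that $z_0'-z_0=(\Delta v,\Delta\rho)$ has $\Delta v=O(\ell)$. Eq.(8) gives $\Delta\rho=\ell s\,\partial_\lambda\rho_*+o(\ell)$. Eq.(7) gives $z_i'-z_i=(\Delta v,\Delta\rho)+O(\ell^2)$ for all $i$. In Eq.(10), the shift $\Delta v$ moves both crossings equally, while $\Delta\rho$ moves them in opposite directions. Hence

$$\beta'-\beta=\frac{2\Delta\rho}{v_*\ell}+o(1)=2s\,\partial_\lambda v_*+o(1).\tag{11}$$

Now $v_*$ is proportional to $\eta_0^{-1/4}$, and $\eta_0$ is proportional to $(1-A_0)^{1/2}A_0^{3/2}\alpha^{-2}$. This function is analytic and nonconstant, so its critical points are isolated.

Away from these points, divide the $\lambda$-axis into intervals of length approximately $\ell/(2|\partial_\lambda v_*|)$. By Eq.(11), each contains an open set of good amplitudes of proportion $|J|-o(1)$. We obtain open sets $U_N$ of good amplitudes with $\liminf|U_N\cap\mathcal I|\ge\frac12|J||\mathcal I|$ for every interval $\mathcal I\subset(0,\lambda_0)$.

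By the Lebesgue density theorem, each open set $\bigcup_{N\ge m}U_N$ has full measure. Let $\mathcal L$ be their intersection. ∎

From now on $\lambda\in\mathcal L$ is fixed and good for $N$. We reduce the phases modulo one, so that $0\le\theta_-<1$ and $\theta_+-\theta_-\in J$.

### 3.2. Case 2 - Motion near a resonance with weak damping

Introduce local coordinates $(\theta,p)$ and a scaled damping $\sigma\in[-1,1]$ by

$$\tau=\ell^{7/4},\qquad z=z_0+(\ell\theta,\tau p),\qquad \gamma=\frac{B\varepsilon^2\ell^{7/2}}{RNT}\,\sigma .\tag{12}$$

Put $c_1=2\eta_0I_0\rho_*$ and $c_2=\eta_0v_*^{5/2}$.

**Proposition 2.** *On bounded sets, $G=\mathrm{id}+\tau X$, where*

$$X=\big(c_1p,\ c_2F(\theta)-\sigma\big)+o(1)\quad\text{in }C^1\text{ with respect to }(\theta,p,\sigma).\tag{13}$$

*For small fixed $c>0$, on the strip $\theta_c-\frac12-c\le\theta\le\theta_c+c$, the map $G$ is a composition of two kicks of size $\tau$. Their data are bounded in every $C^r$. One has no singular term. The other has $f=0$, depth $\theta-\theta_-+o(1)$ in $C^1$, and $k=(0,-c_2)+o(1)$.*

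*The same holds for $G^{-1}$ on $\theta_c-c\le\theta\le\theta_c+\frac12+c$, with depth $\theta_+-\theta+o(1)$ and the same limit of $k$.*

*Proof.* **Step 1: the displacement along a parabola.** Take $\sigma=0$. Let $\mathbf c_0(s)$ be the quadratic curve through $z_0,z_1,z_2$ at $s=0,1,2$. By Eq.(9), $\mathbf c_0'=(\ell,0)+O(\ell^2)$ and $\mathbf c_0''=O(\ell^2)$.

Apply Lemma 3 in the coordinates $z$, with $h=\ell$ and $\eta=\eta_0\ell^2$. Eqs.(7), (9) and (10) give (H2) and two ladders. They have $V=v_*$, and $\mathbf k=(1,-v_*)$ and $(1,v_*)$ respectively. So, modulo quadratic polynomials and a $C^1$ error $o(\ell^{7/2})$,

$$G\mathbf c_0-\mathbf c_0\equiv\eta_0v_*^{3/2}\ell^{7/2}\big\{\Psi(s-\theta_-)(1,-v_*)+\Psi(\theta_+-s)(1,v_*)\big\}.$$

The left side vanishes at $s=0,1,2$, and the right side is periodic. The omitted polynomial is therefore a constant $O(\ell^{7/2})$, up to $o(\ell^{7/2})$. Apply Eq.(3) to the arc $0\le s\le1$. It shows that the second component has mean $o(\ell^{7/2})$, which removes its constant. In the new coordinates we obtain

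$$X(\mathbf c_0(s))=\big(0,c_2F(s)\big)+o(1)\quad\text{in }C^1 .$$

In these coordinates the parabola itself is $(s,0)+O(\ell^{1/4})$ in $C^1$.

**Step 2: the full derivative on the parabola.** Eq.(8) gives $\partial_pX_1=c_1+o(1)$. Step 1 then gives $\partial_\theta X_1=o(1)$. By Eq.(7), both $\tau\partial_\theta X_2$ and $\tau\partial_pX_2$ tend to zero. Area preservation gives $\det DG=1+o(\tau)$. Expanding this determinant yields $\partial_pX_2=o(1)$. Step 1 now gives $\partial_\theta X_2=c_2F'+o(1)$.

**Step 3: extension off the parabola.** Changing $p$ by a bounded amount moves the $N$-step orbit by $O(\tau)$ in the coordinates $z$. Changing $\sigma$ moves it by only $O(\ell^{7/2})$. The derivative of the kick with depth $d_n$ then changes by

$$O\big(\ell^2\min(\tau^{1/2},\ \tau|d_n|^{-1/2})\big).$$

Summing as in Eq.(6), we find that $DG$ changes by $O(\ell^{23/8}+\ell^{11/4})=o(\ell^{5/2})$. Passing from $DG$ to $DX$ multiplies an entry by at most $\ell^{-5/2}$. So the limits of Step 2 hold on bounded sets.

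Finally, Eqs.(4), (7) and (12) give $\partial_\sigma G=\ell^{7/2}((0,-1)+o(1))$ in the coordinates $z$. The dependence of the kicks and of $\omega$ on $\sigma$ is of smaller order. Integrating the derivatives from the parabola proves Eq.(13).

**Step 4: the two kicks.** On the first strip, Eq.(10) shows that all steps but one have depth at least a constant times $\ell$ in absolute value. Isolate the exceptional step:

$$G=P_2\circ K\circ P_1=(P_2\circ P_1)\circ(P_1^{-1}\circ K\circ P_1).$$

The remaining kicks have $j$-th derivatives $O(\ell^2|d_n|^{3/2-j})$ for $j\ge2$. Sum these bounds and apply the chain rule. In the coordinates $z$, the maps $P_1^{\pm1}$ and $P_2\circ P_1$ then satisfy

$$D^2=O(\ell),\qquad D^j=O(\ell^{7/2-j})\quad(j\ge3).\tag{14}$$

The factor $P_1^{-1}KP_1$ displaces $z$ by

$$\int_0^1DP_1^{-1}(P_1z+t\Delta)\,dt\ \Delta,\qquad \Delta=K(P_1z)-P_1z .$$

By Lemma 1 and Eqs.(7), (10) and (14), in the coordinates $(\theta,p)$ this factor is the stated singular kick. Its depth is $(u\circ P_1)/(v_*\ell)$.

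Write the other factor as $\mathrm{id}+\tau f$ in these coordinates. Eq.(13) shows that $f$ is bounded. Eq.(14) shows that its derivatives of order at least three are bounded. Interpolation bounds the first two derivatives. The proof for $G^{-1}$ is the same, using $K^{-1}$. ∎

### 3.3. Case 3 - Homoclinic orbits and strange attractors

By Eq.(13), $G$ is a perturbed Euler scheme for the pendulum

$$\dot\theta=c_1p,\qquad \dot p=c_2F(\theta)-\sigma .\tag{15}$$

Its iterates $G^n$ with $n\tau$ bounded approach the flow in $C^1$, including the dependence on $\sigma$.

At $\sigma=0$, Lemma 2(ii) gives saddles at $(\theta_c\pm\frac12,0)$. They are joined by a separatrix $p=p_0(\theta)>0$, which is even about $\theta_c$. It lies on a level of the energy $H=c_1p^2/2-c_2\int F$. Put

$$V_c=c_1p_0(\theta_c),\qquad V=c_1p_0(\theta_-)=c_1p_0(\theta_+).$$

For small $\sigma$, the map $G$ has unique fixed points $Q_0$ and $Q_1$ near the left and right saddles. Near them, Proposition 2 and interpolation improve the convergence to $C^3$. The stable manifold theorem, applied to $G^{\lfloor1/\tau\rfloor}$, shows that their local invariant manifolds are uniformly $C^3$.

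These fixed points belong to the same orbit of $P$. Indeed, the iterate that takes $z_0$ to $z_1$ commutes with $G$. By Eqs.(7) and (9) it acts as $(\theta,p)\mapsto(\theta+1,p)+o(1)$. It therefore takes $Q_0$ to $Q_1$.

Near $\theta_c$, write $W^u(Q_0)$ and $W^s(Q_1)$ as graphs $p^u$ and $p^s$. Define their distance

$$D(s,\sigma)=(p^u-p^s)(\theta_c+\tau V_cs),\qquad |s|\le3 .$$

A zero of $D$ is a homoclinic point of the periodic orbit. Along Eq.(15) we have $\dot H=-\sigma\dot\theta$, and $\theta$ increases by one along the separatrix. Melnikov's energy balance and the $C^1$ convergence therefore give, as $N\to\infty$ and $\sigma\to0$,

$$\partial_\sigma D=-1/V_c+o(1).\tag{16}$$

**Proposition 3.** *Let $\sigma=O(\tau^{5/2})$ and $C_1=c_2V^{5/2}/V_c$. There are phases $s_\pm$ and a constant $D_0$ such that*

$$D=D_0+C_1\tau^{5/2}\big(\hat F(s)+o(1)\big),\qquad \hat F(s)=\Psi(s_+-s)-\Psi(s-s_-).$$

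*The error tends to zero in $C^1$, and in $C^2$ away from the singular points of $\hat F$. For $\sigma=0$ we can take $D_0=0$.*

*Proof.* Pull the point of $W^u(Q_0)$ above $\theta_c$ back into the local unstable manifold, using $O(1/\tau)$ iterates. Parametrize that manifold linearly in $\theta$, so that $\mathbf c_0'=\tau(X+o(1))$. Then (H1) holds with $h=\eta=\tau$.

The linearized flow carries the vector field to itself, so $\mathbf c_n'=\tau(X+o(1))$ along the whole orbit. The orbit crosses $\theta_-$ once, with speed $V+o(1)$. By Proposition 2, (H2) holds and there is exactly one ladder.

The vector $\mathbf k$ of this ladder is the image of $(0,-c_2)$ under the linearized flow from $\theta_-$ to $\theta_c$. That flow preserves $dH$, and $\partial_\theta H=0$ at $\theta_c$. Hence the second component of $\mathbf k$ is $-c_2V/V_c$.

Lemma 3 now describes $W^u$ as a parametrized curve. We pass to the parameter $(\theta-\theta_c)/(\tau V_c)$. This change of parameter is an affine map close to the identity, plus a quadratic term $O(\tau)$, plus a $C^1$ error $O(\tau^{3/2})$. Since $F(\theta_c)=0$, the vertical component of $\mathbf q'$ is $o(\tau)$. Also $\mathbf q''=O(\tau^2)$. The change therefore adds only a quadratic polynomial and an error $o(\tau^{5/2})$. Thus

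$$p^u=\text{quadratic}-C_1\tau^{5/2}\big(\Psi(s-s_-)+o(1)\big).$$

The same argument for $G^{-1}$ gives

$$p^s=\text{quadratic}-C_1\tau^{5/2}\big(\Psi(s_+-s)+o(1)\big).$$

So $D=q+C_1\tau^{5/2}(\hat F+o(1))$ in $C^1$, for a quadratic polynomial $q$.

It remains to determine $q$. Put $E=\max|q|+\tau^{5/2}$. Both graphs are invariant and $DG=I+O(\tau)$. Hence

$$D(s+1+o(1))=(1+O(\tau))\,D(s).\tag{17}$$

This implies $q(s+1)-q(s)=o(E)$ for $|s|\le1$. Consequently $q$ is constant up to $o(E)$.

For $\sigma=0$, apply Eq.(3) to the arc that follows $W^u(Q_0)$ to $\theta_c$, moves vertically to $W^s(Q_1)$, and follows it to $Q_1$. The identity says that the signed area between the two graphs, over one step of $G$, is zero. Thus $\int_0^1D\,ds=o(E)$. Since $\hat F$ has mean zero, $q=o(\tau^{5/2})$.

For $\sigma=O(\tau^{5/2})$, Eq.(16) now gives $D=O(\tau^{5/2})$. So $E=O(\tau^{5/2})$, and $q$ is constant up to $o(\tau^{5/2})$.

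Finally, Lemma 3 gives $D'''=O(\tau^{5/2})$ away from the singular points. Interpolation gives the $C^2$ statement. ∎

**Proof of the Theorem.** Let $\lambda\in\mathcal L$ be good for a large $N$. The function $\hat F$ has the form of Eq.(5), so Lemma 2(i) applies whatever its phases are.

At $\sigma=0$, Proposition 3 and Lemma 2(i) give a simple zero of $D$. This is a transverse homoclinic point. It persists under $C^1$-small perturbations, and hence for all small $\delta$. The Smale–Birkhoff theorem [19] gives (a).

The maximum of $D(\cdot,0)$ on $[-1,1]$ is positive and of exact order $\tau^{5/2}$. By Eq.(16), there is $\sigma_*\asymp\tau^{5/2}$ at which this maximum is zero. Eq.(17) then gives $D\le0$ on $[-2,2]$, so the zero is an interior maximum.

By Proposition 3, this zero is close to a maximum point of $\hat F$. By Lemma 2(i), it is away from the singular points and has $\partial_s^2D<0$. The tangency is therefore quadratic, and Eq.(16) shows that it unfolds generically. By Eq.(12), it occurs at

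$$\delta\asymp\ell^{15/2}\tau^{5/2}\asymp N^{-95/16}.$$

The multipliers of the saddle are positive, with

$$\log\Lambda_u\asymp\tau,\qquad \log(\Lambda_s\Lambda_u)=-2\gamma NT<0 .$$

So the saddle is dissipative. Letting $N\to\infty$ proves (b).

Since $\gamma N=o(\tau)$, the ratio $\log\Lambda_s/\log\Lambda_u$ is below $-1$ and tends to $-1$. For large $N$ it cannot equal $-j/i$ with $i+j\le r_0$. Thus the nonresonance condition of Section 2.4 holds.

Neither the saddle orbit nor the orbit of tangency has a step of depth zero. By Lemma 1, $P$ is analytic in $(z,\delta)$ near their union. We apply (T1) and (T2), with $G$ as the map near $Q_0$ and an iterate of $P$ as the transition map. This proves (c) and (d). ∎

## 4. Final remarks

The condition $\lambda<\lambda_0$ describes the range in which linear theory predicts a stable oscillation with taut cables. At every incommensurable frequency, and for almost every amplitude in that range, this oscillation coexists with chaotic motion when the damping is small enough. Transversality is an open condition, so conclusion (a) holds on an open set of amplitudes of full measure.

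For the bridge studied in [7], the parameters are $a=13$, $b=2$, $g=9.81$ and $\mu=0.77$. The ratio $\mu/\sqrt a$ is irrational and $\lambda_0\approx9.36$. The theorem therefore gives horseshoes and strange attractors, at suitably small damping, for almost every $\lambda\in(0,9.36)$. These amplitudes lie well below the chaotic windows reported there.

The result has limits. The dampings are very small, the constants in their order $N^{-95/16}$ are not estimated, and the attractors constructed are small. We do not treat $\lambda\ge\lambda_0$. In particular, we do not prove that the attractor computed in [7] at $\lambda=15.5$ and $\delta=0.01$ is chaotic. The exceptional amplitudes, commensurable frequencies, and the cable and torsional models of [7] are also not covered.
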